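\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\uF}{\underline{\mathbb F}_2}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\RP}{\mathbb RP^\infty}
\newcommand{\RPt}{\mathbb RP^\infty_{tw}}
\newcommand{\CPt}{\mathbb CP^\infty_{tw}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}

\title{The Hopf ring of $C_2$-equivariant Eilenberg-MacLane spaces}
\author{Claude}
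\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present by generators and relations the Hopf ring formed by the $RO(C_2)$-graded homology of the Eilenberg-MacLane spaces $K(\uF,V)$, where $V$ runs over the virtual representations of nonnegative weight. This is the $C_2$-equivariant analogue of the global theorem of Ravenel and Wilson, and it answers a question of Petersen. The generators come from three projective spaces and one class in the coefficient ring. The relations come from the cohomology of these spaces and of $BSO(3)$, together with a formula for the Pontryagin squares of fundamental classes. These squares need not vanish, so the homology algebras are not exterior in general. We show that every presentation needs relations in arbitrarily large weight, and we compute the stabilization map to the dual Steenrod algebra.
\end{abstract}

\maketitle
\tableofcontents

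\section{Introduction}

The mod $2$ homology of the classical Eilenberg-MacLane spaces is easiest to describe when all the spaces are taken together. Addition and cup product induce two products, $*$ and $\circ$, which make $H_*K(\F,*)$ a Hopf ring \cite{RW77}. The global theorem of Ravenel and Wilson says that this Hopf ring is free on the Hopf algebra $H_*\RP$ \cite[\S8]{Wil82}. Both products and the coproduct can be read off from that one statement.

Petersen \cite{Pet} brought Hopf ring methods to the $C_2$-equivariant Eilenberg-MacLane spaces $K_V=K(\uF,V)$. She found bases built from $\circ$-products for $H_\star K_{q\sigma}$ and $H_\star K_{p+\sigma}$, where $\sigma$ is the sign representation. The cohomology of the second family was also studied by Yi\u{g}it \cite{Yig}. Petersen approached the remaining representations through the bar spectral sequence, leaving most generators unnamed. She asked whether there is a global theorem \cite[\S7.2]{Pet}, and how the homology stabilizes to the dual Steenrod algebra \cite[\S7.3]{Pet}.

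This paper answers both questions. The global theorem has two features with no classical counterpart. The first is a pair of relations coming from an involution on $BSO(3)$. With them, every $\circ$-product can be put in a normal form. The second is that the negative cone of the coefficient ring enters the multiplication. In the notation of \cite{Pet}, the simplest instance is
\[
e_{2\sigma}*e_{2\sigma}=\theta\,\bar\alpha_{(0)}\circ\bar\alpha_{(0)}\neq0\qquad\text{in }H_\star K_{2\sigma}.
\]
Thus the assertion in \cite[\S5.3, \S6.3]{Pet} that the algebras $H_\star K_V$ are exterior needs to be amended. We determine exactly when it holds. The additive bases given there for $K_{q\sigma}$ and $K_{p+\sigma}$ are not affected by this; see Examples \ref{ex:2sigma} and \ref{ex:bar}.

There is related work in neighboring settings. Voevodsky \cite{Voe} described the motives of motivic Eilenberg-MacLane spaces by means of symmetric powers, which parallels the additive part of our computation. Universal properties of Ravenel-Wilson type are studied for Real bordism by Hill and Hopkins \cite{HH}, and Bachmann and Hopkins \cite{BH} characterize certain motivic Eilenberg-MacLane spaces at the characteristic in terms of norms. Our use of generating series follows \cite{RW77}. The idea of testing $\circ$-products with a lemma of Behrens and Wilson \cite{BW} is Petersen's.

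\subsection{Statement of Theorems}\label{sec:statements}

The coefficient ring of $H=H\uF$ is
\[
\M=R\oplus N,\qquad R=\F[a,u],\qquad N=\F\Big\{\frac{\theta}{a^iu^j}: i,j\ge0\Big\},
\]
where $|a|=-\sigma$, $|u|=1-\sigma$, $|\theta|=2\sigma-2$ and $N^2=0$. The virtual representation $V=p+q\sigma$ has \emph{dimension} $n=p+q$ and \emph{weight} $q$. Put
\[
\Lambda=\{V:n\ge0,\ q\ge0\},\qquad \cH=\{H_\star K_V\}_{V\in\Lambda}.
\]
The set $\Lambda$ contains all actual representations. It is the natural range for a Hopf ring: outside $\Lambda$ the reduced homology of $K_V$ is either zero or not free (Section \ref{sec:negative}).

The spaces $\RP=K_1$, $\CPt=K(\uZ,\rho)$ and $\RPt=K_\sigma$ have cohomology rings
\[
\M[x],\qquad \M[t],\qquad \M[y,t]/(y^2+ay+ut),
\]
with $x,t,y$ in cohomological degrees $1,\rho,\sigma$. Their homology gives grouplike series $A(x)$, $B(t)$, $C(y,t)$ with coefficients in $H_\star K_1$, $H_\star K_\rho$, $H_\star K_\sigma$ (Section \ref{sec:series}). The class $u$ gives a grouplike element $[u]\in H_0K_{\sigma-1}$. Set $v=[u]+[0]$, and name the following coefficients, for $i\geq0$.
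\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & \zeta_i & \xi_i & \tau_i & e\\ \hline
\text{coefficient of} & x^{2^i}\text{ in }A & t^{2^i}\text{ in }B & t^{2^i}\text{ in }C & y\text{ in }C\\
\text{lies in} & H_{2^i}K_1 & H_{2^i\rho}K_\rho & H_{2^i\rho}K_\sigma & H_\sigma K_\sigma\\
\text{name in \cite{Pet}} & e_1,\ \alpha_{(i-1)} & \bar\beta_{(i)} & \bar\alpha_{(i)} & e_\sigma
\end{array}
\]
For elements of a Hopf ring, \emph{juxtaposition and plain exponents denote the $\circ$-product}. The $*$-product is always written. Define
\[
\Theta_k=\sum_{i+l=k}\frac{\theta}{a^iu^l}\,e^i\tau_0^{\,l}\quad(k\ge0),\qquad \Theta_k=0\quad(k<0).
\]

\begin{thm*}[Theorem \ref{thm:global}]
$\cH$ is the free Hopf ring over $\M$ on a grouplike element $[u]$ and grouplike series $A(x)$, $B(t)$, $C(y,t)$, subject to the following relations.
\begin{enumerate}
\item[(R1)] $A(x+x')=A(x)*A(x')$, \ $B(t+t')=B(t)*B(t')$, and \\ $C(y+y',t+t')=C(y,t)*C(y',t')$.
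\item[(R2)] $[u]\circ A(x)=C(ux,\,ax+ux^2)$.
\item[(R3)] $C(y,t)\circ C(y,t)=\big(C(a,0)\circ C(y,t)\big)*\big([u]\circ B(t)\big)$.
\item[(R4)] Both of the series
\[
\big(A(x)\circ C(y,t)\big)*B(t+ax+ux^2),\quad
\big(A(x)\circ B(t)\big)*\big(A(x)\circ A(x)\circ C(y,t)\big)
\]
are power series in $w_2=xy+t+ax+ux^2$ and $w_3=xt+x^2y$.
\item[(R5)] $e^j*e^j=\Theta_{j-2}\,(\tau_0^2+a\,e\tau_1)$ for every $j\ge2$.
\end{enumerate}
\end{thm*}

Relations (R1)--(R4) involve five spaces in all. One might hope to dispense with the infinite family (R5), but that is impossible.

\begin{thm*}[Theorem \ref{thm:sharp}]
No member of the family (R5) follows from the remaining relations. Moreover, $\cH$ has no presentation whose generators and relations have bounded weight.
\end{thm*}

We also describe the spaces one at a time. A \emph{monomial} is a $\circ$-product of the elements $v,e,\zeta_i,\tau_i,\xi_i$. Call it \emph{admissible} if, as a formal product, it is divisible by none of
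\[
\tau_i^2,\qquad v\xi_0,\qquad v\zeta_i,\qquad e\zeta_i,\qquad \zeta_i\tau_j\ \ (i>j),\qquad \zeta_i\xi_j\ \ (i>j).
\]
If $m$ is a monomial not involving $e$, let $m^+$ be the result of raising every subscript by one and leaving $v$ alone.

\begin{thm*}[Theorems \ref{thm:basis} and \ref{thm:squares}]
Let $V=p+q\sigma\in\Lambda$. The $*$-products of distinct admissible monomials in $H_\star K_V$ form an $\M$-basis. If $m$ is a monomial not involving $e$ and $j\ge0$, then
\[
(e^jm)*(e^jm)=\Theta_{j-2}\,(\tau_0^2+a\,e\tau_1)\,m^+ .
\]
The algebra $H_\star K_V$ is exterior if and only if $q\le p+1$ or $p+q\le1$.
\end{thm*}

Finally, Corollary \ref{cor:stable} gives the image of every class in the dual Steenrod algebra. The Hu-Kriz relation for $\tau_i^2$ turns out to be the stable form of (R3).

\subsection{Paper structure}
Section \ref{sec:hopf} reviews Hopf rings and the classical computation, and Section \ref{sec:prelim} collects the equivariant tools. Section \ref{sec:relations} proves (R1)--(R4). Section \ref{sec:mult} finds the basis and computes the squares, which proves (R5). Section \ref{sec:global} shows that the relations are complete and that (R5) is needed. Section \ref{sec:related} treats stabilization and negative weights, and raises two questions.

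\subsection{Notational conventions}\hfil

\noindent $\rho=1+\sigma$ is the regular representation, and $K_V=\Omega^\infty\Sigma^VH$.

\noindent $H_\star$ is unreduced $RO(C_2)$-graded homology, and $H_*$ is ordinary mod $2$ homology.

\noindent An element of $H_WK_V$ has \emph{index} $V$ and \emph{degree} $W$.

\noindent A degree $W$ is recorded as the pair $(f,d)=(\dim W^{C_2},\dim W)$.

\noindent Section numbers and statements of \cite{Pet} refer to the arXiv version.

\section{Hopf rings and the classical computation}\label{sec:hopf}

Let $k$ be a graded commutative $\F$-algebra. A \emph{Hopf ring} over $k$ will mean a $\Lambda$-graded commutative $\F$-algebra object $\cT=\{\cT_V\}$ in the category of graded cocommutative $k$-coalgebras. We write $\psi$ for the coproduct and $\varepsilon$ for the counit. There are commutative and associative products
\[
*:\cT_V\otimes\cT_V\to\cT_V,\qquad \circ:\cT_V\otimes\cT_W\to\cT_{V+W},
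\]
which are coalgebra maps, with units $1=[0]\in\cT_V$ and $[1]\in\cT_0$. They satisfy $[1]*[1]=[0]$, $[0]\circ z=\varepsilon(z)[0]$, and
\begin{equation}\label{eq:dist}
z\circ(z_1*z_2)=\sum(z'\circ z_1)*(z''\circ z_2),\qquad\text{where }\psi z=\sum z'\otimes z''.
\end{equation}
An element or series $G$ of total degree zero is \emph{grouplike} if $\psi G=G\otimes G$ and $\varepsilon G=1$. In that case $G\circ(-)$ preserves $*$-products, and $G*G=1$.

Let $I=\ker\varepsilon$. The empty monomial is understood to be $[1]+[0]$, which is the unit for $\circ$ on $I$ and has $*$-square zero. By \eqref{eq:dist}, $I*I$ is an ideal for $\circ$. Hence the indecomposables $Q\cT=I/(I*I)$ form a commutative ring. If $\varepsilon G=1$, write $\overline G$ for the class of $G+[0]$ in $Q\cT$. Then
\begin{equation}\label{eq:bar}
\overline{G*G'}=\overline G+\overline{G'},\qquad \overline{G\circ G'}=\overline G\ \overline{G'}.
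\end{equation}
It also follows from \eqref{eq:dist} that $\circ$-multiplication by a primitive element kills $I*I$.

\begin{theorem}[Ravenel-Wilson {\cite[\S8]{Wil82}}]\label{thm:RW}
For $n\geq0$, $H_*K(\F,n)$ is the exterior algebra on the monomials of length $n$ in the classes $\zeta_i\in H_{2^i}\RP$, $i\ge0$.
\end{theorem}

These algebras, and their finite tensor products, have finite type, and every element of $I$ squares to zero. So any set of homogeneous elements of $I$ giving a basis of the indecomposables is again a set of exterior generators.

\section{Equivariant preliminaries}\label{sec:prelim}

\subsection{Underlying and fixed point homology}
In coordinates $(f,d)$ we have
\begin{equation}\label{eq:degrees}
|a^iu^j|=(j,-i),\qquad |\theta/(a^iu^j)|=(-2-j,\,i).
\end{equation}
In particular $\M$ vanishes where $f$ and $d$ are both negative. The only nonzero element of $\M$ killed by both $a$ and $u$ is $\theta$.

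For a $C_2$-space $X$, let $\Phi^e:H_\star X\to H_*X^e$ be restriction to the underlying space. It sends $a$ and $N$ to $0$, and $u$ to $1$. Inverting $a$ gives
\[
a^{-1}\M=\F[a^{\pm1},u],\qquad a^{-1}H_\star X=H_*(X^{C_2})\otimes a^{-1}\M .
\]
Setting $a=1$ and $u=0$ then defines $\Phi^{C_2}:H_\star X\to H_*(X^{C_2})$. Both maps are natural and preserve cross products.

\begin{lemma}[Behrens-Wilson {\cite[Lemma 2.8]{BW}}]\label{lem:BW}
Consider a map between $H$-modules, each of which is either $H\wedge X_+$ or a wedge of modules $\Sigma^WH$ with $W$ an actual representation. If it is an isomorphism on underlying homotopy and on $(a^{-1}\pi_\star)/u$, it is an equivalence. In particular, homogeneous classes in $H_\star X$ whose images under both $\Phi^e$ and $\Phi^{C_2}$ are bases form an $\M$-basis.
\end{lemma}

\begin{proof}
On both sides $a^{-1}\pi_\star$ is free over $\F[a^{\pm1},u]$ and bounded below in $f$. By the graded Nakayama lemma the map is an isomorphism on $a^{-1}\pi_\star$. It is therefore an equivalence on geometric fixed points, as well as on underlying spectra.
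\end{proof}

Borel cohomology $H^\star(EC_2\times X)$ has coefficient ring $\F[a,u^{\pm1}]$, and the map from $\M$ to this ring has kernel $N$. Setting $u=1$ identifies it with $H^*(X_{hC_2})$, and then $a=w_1(\sigma)$.

\begin{lemma}\label{lem:lift}
A class in $H^V(EC_2\times X)$ lifts to $H^V(X)$ if its restriction to the fixed set lifts to $H^V(X^{C_2})$.
\end{lemma}

\begin{proof}
The obstruction lies in the theory represented by the cofiber of $H\to F(EC_{2+},H)$. This cofiber is nonequivariantly trivial, so the theory takes the same value on $X$ and $X^{C_2}$.
\end{proof}

\begin{proposition}[Caruso \cite{Car}]\label{prop:fixed}
Let $V=p+q\sigma\in\Lambda$ have dimension $n$. Multiplication by the classes $u^{m-p}a^{n-m}$ gives an equivalence of $H$-spaces
\[
\prod_{\max(p,0)\le m\le n}K(\F,m)\longrightarrow K_V^{C_2}.
\]
\end{proposition}

\begin{proof}
The space $K_m$ is $K(\F,m)$ with trivial action. We have $\pi_mK_V^{C_2}=\M_{m-V}$. Since $q\ge0$, this group is spanned by $u^{m-p}a^{n-m}$ if $p\le m\le n$, and is zero otherwise.
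\end{proof}

\subsection{Generating series}\label{sec:series}
By Hu and Kriz \cite{HK}, the modules $H\wedge\CPt{}_+$ and $H\wedge\RPt{}_+$ are free, with bases dual to the monomials $t^l$ and $t^ly^\epsilon$ ($\epsilon=0,1$), and $y^2=ay+ut$. Here $\RPt$ is the space of lines in $\infty\rho$, based at a trivial line. On it, $y$ is the fundamental class and $t$ is the Bockstein of $y$. So $t$ is primitive, and it is pulled back from $\CPt$. The map $K_1\to K_\sigma$ classifying $ux$ satisfies
\begin{equation}\label{eq:pull}
y\mapsto ux,\qquad t\mapsto ax+ux^2 .
\end{equation}
Indeed, $H^\rho K_1$ is spanned by $ax$ and $ux^2$, and $ut=y^2+ay$.

Suppose that $H\wedge X_+$ is free on classes $b_i$, with duals $b_i^*$. A class $z\in H^VX$ is a map $X\to K_V$, and we put
\[
\langle z\rangle=\sum_i z_*(b_i)\,b_i^* .
\]
This is the class of the map $z$ in the $(H\wedge K_{V+})$-cohomology of $X$. It is therefore natural in $X$, and
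\begin{equation}\label{eq:series}
\langle z+z'\rangle=\langle z\rangle*\langle z'\rangle,\qquad \langle zz'\rangle=\langle z\rangle\circ\langle z'\rangle .
\end{equation}
Both products exist on $\cH$ before anything is known about freeness. Only the coproduct needs a K\"unneth isomorphism, and once we have one, each $\langle z\rangle$ is grouplike. We define
\[
A(x)=\langle x\rangle,\qquad B(t)=\langle t\rangle,\qquad C(y,t)=\langle y\rangle .
\]
For $X$ a point we write $[z]=\langle z\rangle$. In an arbitrary Hopf ring over $\M$, the symbols $[u],A,B,C$ stand for grouplike series in the same variables and of the same indices, and $v,e,\zeta_i,\tau_i,\xi_i$ are defined as in Section \ref{sec:statements}.

\section{Relations among the generating series}\label{sec:relations}

\subsection{Relations from projective spaces}

\begin{proposition}\label{prop:R123}
Relations (R1), (R2) and (R3) hold in $\cH$.
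\end{proposition}

\begin{proof}
Use naturality and \eqref{eq:series}. For (R1), pull back along the addition maps of the three projective spaces, under which $x$, $t$ and $y$ are primitive. For (R2), use \eqref{eq:pull}. For (R3), apply $\langle-\rangle$ to $y^2=ay+ut$. Here $[a]=C(a,0)$, since $t$ vanishes on a point.
\end{proof}

Relation (R1) forces the constant terms of the three series to be $1$. Comparing coefficients in (R1) then gives $\zeta_i^{*2}=\xi_i^{*2}=\tau_i^{*2}=e^{*2}=0$ and
\begin{equation}\label{eq:products}
A=\prod_i(1+\zeta_ix^{2^i}),\quad B=\prod_i(1+\xi_it^{2^i}),\quad C=(1+ey)*\prod_i(1+\tau_it^{2^i}),
\end{equation}
where the products are $*$-products.

\subsection{Relations from $BSO(3)$}
The classes in the next proposition are equivariant Stiefel-Whitney classes, similar to those in Dugger's work on Grassmannians \cite{Dug}.

\begin{proposition}\label{prop:SO3}
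There are a $C_2$-space $Y$ and classes $w_2\in H^\rho Y$, $w_3\in H^{2+\sigma}Y$ such that $H\wedge Y_+$ is free, with basis dual to the monomials $w_2^kw_3^l$. There is a map $\RP\times\RPt\to Y$ under which
\[
w_2\mapsto xy+t+ax+ux^2,\qquad w_3\mapsto xt+x^2y.
\]
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the family of subgroups of $O(3)$ that are trivial or generated by a reflection, and let $E\mathcal F$ be its universal space. Put $Y=E\mathcal F/SO(3)$, with the residual action of $C_2=O(3)/SO(3)$. It carries the $C_2$-vector bundle $\mathcal E=E\mathcal F\times_{SO(3)}\mathbb R^3$.

The underlying space of $Y$ is $BSO(3)$. All reflections are conjugate under $SO(3)$, with centralizer $O(2)$, so $Y^{C_2}=BO(2)$. Over the fixed set, $\mathcal E=\gamma\oplus(\det\gamma\otimes\sigma)$, where $\gamma$ is the universal plane bundle with trivial action. Let $\bar w_1,\bar w_2$ be the Stiefel-Whitney classes of $\gamma$. The total Stiefel-Whitney class of $\mathcal E$ in Borel cohomology restricts on $Y^{C_2}$ to $(1+\bar w_1+\bar w_2)(1+\bar w_1+a)$. Its components in degrees $2$ and $3$ are the images of
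\begin{equation}\label{eq:fixedw}
a\bar w_1+u(\bar w_1^2+\bar w_2)\in H^\rho(Y^{C_2}),\qquad a\bar w_2+u\bar w_1\bar w_2\in H^{2+\sigma}(Y^{C_2}).
\end{equation}
By Lemma \ref{lem:lift}, the Borel classes $w_2(\mathcal E)$ and $w_3(\mathcal E)$ lift to $w_2\in H^\rho Y$ and $w_3\in H^{2+\sigma}Y$. Modulo $N$, the lifts restrict to \eqref{eq:fixedw}.

The monomials $w_2^kw_3^l$ define a map
\[
H\wedge Y_+\longrightarrow\prod_{k,l\ge0}\Sigma^{k\rho+l(2+\sigma)}H .
\]
The product is also a wedge, since the connectivity of the factors tends to infinity. On underlying spaces the monomials are a basis of $H^*BSO(3)$. On the fixed set, with $a=1$ and $u=0$, they are the basis $\bar w_1^k\bar w_2^l$ of $H^*BO(2)$. By Lemma \ref{lem:BW} the map is an equivalence.

Now let $X=\RP\times\RPt$, with tautological line bundles $L_1$ and $L_2$, and consider
\[
\mathcal E'=L_1\oplus L_2\oplus(L_1\otimes L_2\otimes\sigma).
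\]
Its determinant is $\sigma$, and its fiber at every fixed point is $2+\sigma$. The space of positively oriented orthonormal frames of $\mathcal E'$ has an action of $O(3)=SO(3)\times\{\pm1\}$, in which $-1$ acts as the negative of the generator of $C_2$. A nontrivial element fixing a frame is the matrix of that generator on a fixed fiber, so the isotropy groups lie in $\mathcal F$. We obtain a $C_2$-map $X\to Y$ pulling $\mathcal E$ back to $\mathcal E'$.

In Borel cohomology the three summands of $\mathcal E'$ have first Stiefel-Whitney classes $x$, $y$ and $x+y+a$. Since $y^2+ay=t$ there,
\begin{align*}
w_2(\mathcal E')&=xy+(x+y)(x+y+a)=xy+t+ax+x^2,\\
w_3(\mathcal E')&=xy(x+y+a)=xt+x^2y .
\end{align*}
It remains to check that $H^\rho X$ and $H^{2+\sigma}X$ inject into Borel cohomology. By \eqref{eq:degrees}, a monomial $x^kt^ly^\epsilon$ could have a coefficient from $N$ in these degrees only if $k+l\le0$ and $k+2l+\epsilon\ge2$. This is impossible.
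\end{proof}

\begin{cor}\label{cor:R4}
Relation (R4) holds in $\cH$.
\end{cor}

\begin{proof}
On $Y$, the series $\langle w_2\rangle$ and $\langle w_3\rangle$ are power series in $w_2$ and $w_3$ by definition. By \eqref{eq:series} they pull back to the two series in (R4). We use here that $t+ax+ux^2$ is pulled back from $\CPt$, being the Bockstein of $y+ux$.
\end{proof}

We record two exact consequences:
\begin{equation}\label{eq:exact}
v\zeta_0=ue+a\tau_0,\qquad e\zeta_0=\xi_0 .
\end{equation}
The first is the coefficient of $x$ in (R2). For the second, note that $xy$ and $t$ have the same coefficient in any power series in $w_2$ and $w_3$, and apply this to the first series of (R4).

\section{Multiplicative structure of $H_\star K_V$}\label{sec:mult}

\subsection{Reduction to admissible monomials}
We first extract usable equations from (R4). Let $P=R[x,t,y]/(y^2+ay+ut)$. It is convenient to write
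\[
\tau_{-1}=e,\qquad t_{-1}=y,\qquad t_j=t^{2^j}\quad(j\ge0).
\]

\begin{lemma}\label{lem:functional}
The elements $w_2^kw_3^l$ $(k,l\ge0)$ and $x^{2^i}t_j$ $(i>j\ge-1)$ are part of a homogeneous $R$-basis of $P$.
\end{lemma}

\begin{proof}
The free $R$-module $P$ is nonnegatively graded if we give $x$ degree $0$ and $a,u,t,y$ degree $1$. By the graded Nakayama lemma it suffices to prove linear independence in $P/(a,u)=\F[x,t,y]/(y^2)$. In this ring $w_2=t+xy$ and $w_3=xw_2$, and the elements $x^rw_2^sy^\epsilon$ form a basis. The $w_2^kw_3^l$ are the basis elements with $\epsilon=0$ and $r\le s$. The other elements in the statement are
\[
x^{2^i}y\quad(j=-1),\qquad x^{2^i}w_2+x^{2^i+1}y\quad(j=0),\qquad x^{2^i}w_2^{2^j}\quad(j\ge1).
\]
Since $i>j$, the first term of each occurs in no other element of the list.
\end{proof}

Fix such a basis, and let $\lambda_{ij}:P\to R$ be the coordinate function of $x^{2^i}t_j$. It is homogeneous, and $R$ lies in degrees with $f\ge0$. Therefore
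\begin{equation}\label{eq:vanish}
\lambda_{ij}(x^rt^sy^\epsilon)=0\qquad\text{if } r+s\ge2^{i+1}.
\end{equation}
So $\lambda_{ij}$ may be applied to power series. As $w_2$ and $w_3$ lie in the ideal $(x,t)$, it kills every power series in $w_2$ and $w_3$.

\begin{proposition}\label{prop:rewrite}
Let $\cT$ be a Hopf ring over an $\M$-algebra, with $[u],A,B,C$ satisfying (R1)--(R4). In $Q\cT$, every monomial is an $R$-linear combination of admissible monomials.
\end{proposition}

\begin{proof}
By \eqref{eq:products},
\[
\overline A=\sum_{k\ge0}\zeta_kx^{2^k},\qquad \overline B=\sum_{l\ge0}\xi_lt_l,\qquad \overline C=\sum_{l\ge-1}\tau_lt_l .
\]
Apply \eqref{eq:bar} to (R2) and (R3) and compare coefficients. For $i\ge0$ we obtain, in $Q\cT$,
\begin{align}
v\zeta_0&=ue+a\tau_0, & v\zeta_{i+1}&=u^{2^i}\tau_i+a^{2^{i+1}}\tau_{i+1},\label{eq:L2}\\
v\xi_0&=ue^2+ae\tau_0, & \tau_i^2&=ae\tau_{i+1}+v\xi_{i+1}.\label{eq:L3}
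\end{align}
The two series of (R4) become
\begin{gather*}
\sum_{k\ge0,\,l\ge-1}\zeta_k\tau_l\,x^{2^k}t_l+\sum_{l\ge0}\xi_l\,(t+ax+ux^2)^{2^l},\\
\sum_{k,l\ge0}\zeta_k\xi_l\,x^{2^k}t_l+\sum_{k\ge0,\,l\ge-1}\zeta_k^2\tau_l\,x^{2^{k+1}}t_l ,
\end{gather*}
and $\lambda_{ij}$ kills both. For $k>l$, the value $\lambda_{ij}(x^{2^k}t_l)$ is $1$ if $(k,l)=(i,j)$ and $0$ otherwise. For $i\le k\le l$ it is zero by \eqref{eq:vanish}. Likewise $\lambda_{ij}(x^{2^{k+1}}t_l)=0$ for $k\ge i$. Hence
\begin{align}
\zeta_i\tau_j&\in R\{\xi_l,\ \zeta_k\tau_l: k<i\}&&(i>j\ge-1),\label{eq:L4a}\\
\zeta_i\xi_j&\in R\{\zeta_k\xi_l,\ \zeta_k^2\tau_l: k<i\}&&(i>j\ge0).\label{eq:L4b}
\end{align}

Attach three numbers to a monomial: the sum of $3^k$ over its factors $\zeta_k$, the number of factors $\xi_0$, and the number of factors $\tau_i$ with $i\ge0$. Order these triples lexicographically. An inadmissible monomial is divisible by the left side of one of \eqref{eq:L2}--\eqref{eq:L4b}. Substituting the right side of \eqref{eq:L2}, \eqref{eq:L4a} or \eqref{eq:L4b} lowers the first number. The first equation of \eqref{eq:L3} fixes the first number and lowers the second. The second equation of \eqref{eq:L3} fixes both and lowers the third. So repeated substitution terminates.
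\end{proof}

\subsection{Circle product generators}

\begin{lemma}\label{lem:count}
Let $V\in\Lambda$ have dimension $n$. The substitution
\begin{equation}\label{eq:subst}
v\mapsto1,\qquad \zeta_i\mapsto\zeta_i,\qquad \tau_{i-1}\mapsto\zeta_i,\qquad \xi_i\mapsto\zeta_i^2\qquad(i\ge0)
\end{equation}
is a bijection from the admissible monomials of index $V$ to the monomials of length $n$ in the $\zeta_i$.
\end{lemma}

\begin{proof}
Fix $\prod\zeta_i^{n_i}$. We show that exactly one admissible monomial of each weight $q\ge0$ maps to it. Put $c_i=\lceil n_i/2\rceil$, $c=\sum_{i\ge0}c_i$ and $c'=n_0+\sum_{i\ge1}c_i$. For $i\ge1$ write $n_i=2r_i+\epsilon_i$ with $\epsilon_i\in\{0,1\}$, and let $T_i=\tau_{i-1}^{\epsilon_i}\xi_i^{r_i}$. This has weight $c_i$. The admissible preimages are of three kinds.

If some $\zeta$ occurs and $m$ is its largest subscript, the preimage is
\[
\prod_{i<m}\zeta_i^{n_i}\cdot\zeta_m^{n_m-2r}\xi_m^r\cdot\prod_{i>m}T_i,\qquad 0\le r<c_m .
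\]
The weight $r+\sum_{i>m}c_i$ takes each value from $0$ to $c-1$ once. If no $\zeta$ and no $v$ occurs, the preimage is $e^{n_0-2r}\xi_0^r\prod_{i\ge1}T_i$ with $0\le r\le n_0/2$. Its weight takes each value from $c$ to $c'$ once. If $v$ occurs, the preimage is $v^ke^{n_0}\prod_{i\ge1}T_i$ with $k\ge1$, of weight $c'+k$.
\end{proof}

The localization $a^{-1}\cH=H_*(K_\star^{C_2})\otimes a^{-1}\M$ has a K\"unneth isomorphism, so it is a Hopf ring over $a^{-1}\M$.

\begin{lemma}\label{lem:local}
The ring $Q(a^{-1}\cH)$ is polynomial over $a^{-1}\M$ on $v,e,\zeta_0,\zeta_1,\dots$. The admissible monomials form a basis of it.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:fixed} and Theorem \ref{thm:RW}, a basis in index $V$ consists of the elements $[u^{m-p}a^{n-m}]\circ\mu$, where $\mu$ is a monomial of length $m$ in the $\zeta_i$. Since $[a]=1+ae$, these are the elements $a^{n-m}v^{m-p}e^{n-m}\mu$. Up to units they are all the monomials of index $V$ in $v,e,\zeta_i$. This proves the first claim.

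The admissible monomials span by Proposition \ref{prop:rewrite}. To prove independence, invert $u$ and $v$. The equations \eqref{eq:L2} are then a triangular change of variables, so $e,\tau_0,\tau_1,\dots$ are polynomial generators over $\F[a^{\pm1},u^{\pm1},v^{\pm1}]$. By \eqref{eq:L2} and \eqref{eq:L3}, all monomials lie in the subring
\[
D=\F[a,u^{\pm1},v^{\pm1}][e,\tau_0,\tau_1,\dots].
\]
In $D/(a)$ we have $\zeta_i=\tau_{i-1}$ and $\xi_i=\tau_{i-1}^2$ up to units. By Lemma \ref{lem:count}, the admissible monomials of index $V$ are therefore independent over $\F[u]$ in $D/(a)$. A nontrivial relation among them over $\F[a^{\pm1},u]$ could be rescaled to have coefficients in $R$, not all divisible by $a$. Reducing it modulo $a$ gives a contradiction.
\end{proof}

\begin{theorem}\label{thm:basis}
For $V\in\Lambda$, the module $H_\star K_V$ is free on the $*$-products of distinct admissible monomials of index $V$. In particular $\cH$ is a Hopf ring over $\M$.
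\end{theorem}

\begin{proof}
The underlying Hopf ring satisfies (R1)--(R4) with $a=0$, $u=1$ and $[u]=[1]$. By \eqref{eq:L2} and \eqref{eq:L3}, $\Phi^e$ is given modulo decomposables by the substitution \eqref{eq:subst}. By Lemma \ref{lem:count} and Theorem \ref{thm:RW}, it sends the admissible monomials to exterior generators of $H_*K_V^e$. By Lemma \ref{lem:local}, $\Phi^{C_2}$ sends them to exterior generators of $H_*(K_V^{C_2})$. Now apply Lemma \ref{lem:BW}.
\end{proof}

We will use the following consequence. Suppose that a monomial $z$ and an admissible monomial $b$ have the same index, the same degree, and the same image under \eqref{eq:subst}. Applying $\Phi^e$ shows that the coefficient of $b$ in $z$ is $1$. In particular
\begin{equation}\label{eq:detect}
\theta z\neq0 .
\end{equation}

\subsection{Squares}
The next lemma is a form of the Frobenius-Verschiebung formula for Hopf rings \cite[\S7]{RW80}.

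\begin{lemma}\label{lem:frob}
In a Hopf ring over $\M$ with grouplike $[u],A,B,C$, let $z\in I$ and let $m$ be a monomial not involving $e$. Then
\[
(mz)^{*2}=m^+\circ z^{*2},\qquad a\,(ez)^{*2}=e\circ z^{*2},\qquad u\,(ez)^{*2}=\tau_0\circ z^{*2}.
\]
\end{lemma}

\begin{proof}
For grouplike $G$ we have $G\circ z^{*2}=(G\circ z)^{*2}$. For $G=C=\sum(c_l+c_l'y)t^l$, this reads
\[
C\circ z^{*2}=\sum_l(c_lz)^{*2}\,t^{2l}+\sum_l(c'_lz)^{*2}\,(ay+ut)\,t^{2l}.
\]
The coefficients of $y$ and $t$ give the last two formulas. The coefficient of $t^{2^{i+1}}$ gives the first formula for $m=\tau_i$. Taking $G=A$, $B$, $[u]$ gives it for $m=\zeta_i$, $\xi_i$, $v$. The general case follows by induction on the number of factors.
\end{proof}

All squares are thus determined by the elements $\phi_j=e^j*e^j\in H_{2j\sigma}K_{j\sigma}$. We know that $\phi_0=\phi_1=0$. The next case needs a geometric input.

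\begin{lemma}\label{lem:norm}
We have $\phi_2\ne0$.
\end{lemma}

\begin{proof}
Since $H$ is a commutative $C_2$-ring spectrum, there is a natural norm map $\Nm:H^2(X^e)\to H^{2\rho}(X)$. It satisfies
\[
\Nm(z+z')=\Nm(z)+\Nm(z')+\tr(z\cdot gz'),
\]
where $g$ generates $C_2$ \cite{HHR,AB}. Let $X=S^{2\sigma}\times S^{2\sigma}$, and let $z_1,z_2\in H^{2\sigma}X$ be the reduced generators of the two factors. By \eqref{eq:degrees}, $H^{2\rho}(S^{2\sigma})=0$, so $\Nm(\res z_i)=0$. Therefore
\[
\Nm(\res(z_1+z_2))=\tr(\res(z_1z_2))=\tr(1)\,z_1z_2=\theta z_1z_2 .
\]
Here $\tr(1)\in\M_{2\sigma-2}$ equals $\theta$, because the image of the transfer is the kernel of $a$.

Since $e$ is the image of the fundamental class of $S^\sigma$, we have
\[
\langle z_1+z_2\rangle=(1+e^2z_1)*(1+e^2z_2).
\]
So $z_1+z_2:X\to K_{2\sigma}$ sends the class dual to $z_1z_2$ to $\phi_2$. If $\iota\in H^{2\sigma}K_{2\sigma}$ is the fundamental class, it follows that $\Nm(\res\iota)$ takes the value $\theta$ on $\phi_2$.
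\end{proof}

\begin{theorem}\label{thm:squares}
In $\cH$, for $j\ge0$ and $m$ a monomial not involving $e$,
\[
(e^jm)^{*2}=\Theta_{j-2}\,(\tau_0^2+ae\tau_1)\,m^+ .
\]
In particular (R5) holds. For $V=p+q\sigma\in\Lambda$, the algebra $H_\star K_V$ is exterior if and only if $q\le p+1$ or $p+q\le1$.
\end{theorem}

\begin{proof}
Put $\kappa=\tau_0^2+ae\tau_1$ and $\delta_j=\phi_j+\Theta_{j-2}\kappa$. By Lemma \ref{lem:frob}, the formula follows if every $\delta_j$ is zero. This holds for $j\le1$. Let $j\ge2$ and assume $\delta_{j-1}=0$. From the definition of $\Theta_k$,
\begin{equation}\label{eq:Theta}
a\Theta_k=e\,\Theta_{k-1},\qquad u\Theta_k=\tau_0\Theta_{k-1}.
\end{equation}
With Lemma \ref{lem:frob}, this gives $a\delta_j=e\delta_{j-1}=0$ and $u\delta_j=\tau_0\delta_{j-1}=0$. By freeness, $\delta_j$ is $\theta$ times a sum of basis elements of degree $(f,d)=(2,2j)$.

An admissible monomial of index $j\sigma$ is a product of factors $e$, $\tau_i$ and $v\xi_{i+1}$ with $i\ge0$. It has $d\ge j$, with equality only for $e^j$. So a $*$-product of two or more distinct ones has $d>2j$. The admissible monomials with $f=2$ are $e^{j-2}v\xi_1$, with $d=j+2$, and $e^{j-1}\tau_1$, with $d=j+3$. Hence $\delta_j=0$ if $j\ge4$, and two cases remain.

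Let $j=2$. Both $\phi_2$ and $\Theta_0\kappa=\theta\tau_0^2$ are killed by $a$ and $u$, so both lie in $\{0,\theta v\xi_1\}$. The first is nonzero by Lemma \ref{lem:norm} and the second by \eqref{eq:detect}. So they agree.

Let $j=3$, so that $\delta_3=c\,\theta e^2\tau_1$ with $c\in\F$. The primitive element $\zeta_0$ kills decomposables. Thus $\zeta_0\phi_3=0$, and $\zeta_0\kappa=\zeta_0v\xi_1$ by \eqref{eq:L3}. Using \eqref{eq:exact} and \eqref{eq:Theta}, we find
\[
c\,\theta\,e\xi_0\tau_1=\zeta_0\delta_3=\Theta_1(ue+a\tau_0)\xi_1=(\tau_0e+e\tau_0)\Theta_0\xi_1=0 .
\]
Since $e\xi_0\tau_1$ is admissible, $c=0$. This completes the induction.

An admissible monomial divisible by $e^2$ contains no $\zeta_i$. The factors $v,e,\tau_i,\xi_i$ contribute $2,1,1,0$ to $q-p$. So its index has $q-p\ge2$ and $p+q\ge2$. For all other $V$ the generators square to zero, and the algebra is exterior.

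Conversely, suppose that $q-p\ge2$ and $p+q\ge2$. If $p\ge0$, take $j=q-p$ and $m=\xi_0^p$. If $p<0$, take $j=p+q$ and $m=v^{-p}$. Then $e^jm$ has index $V$, and
\[
u^{j-2}(e^jm)^{*2}=\theta\,\tau_0^jm^+ .
\]
Replacing each $\tau_0^2$ in $\tau_0^jm^+$ by $v\xi_1$ gives an admissible monomial, so the right side is nonzero by \eqref{eq:detect}. Thus $(e^jm)^{*2}$ is a nonzero element of $I$. In an exterior algebra over $\M$, every square lies in $\M\cdot1$.
\end{proof}

\begin{example}\label{ex:2sigma}
The algebra $H_\star K_{2\sigma}$ is generated by $e^2$, $e\tau_i$, $v\xi_{i+1}$ and $\tau_i\tau_j$, for $0\le i<j$. All of these square to zero except the first, for which
\[
e^2*e^2=\theta\,v\xi_1=\theta\,\tau_0^2 .
\]
The distributive law, which is used in \cite[\S5.3]{Pet} to deduce that this square vanishes, gives only that it is killed by $a$ and $u$. Since $e^2$ lifts to the fundamental class of $K(\uZ,2\sigma)$, that class has nonzero square as well.
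\end{example}

\begin{example}\label{ex:bar}
The algebra $H_\star K_{1+2\sigma}$ is exterior on $e\xi_i$ and $\xi_i\tau_j$ for $i,j\ge0$, and $\zeta_k\tau_i\tau_j$ for $k\le i<j$. All of these are $\circ$-products. The list in \cite[\S6.4]{Pet} is different, because it starts from an exterior structure on $H_\star K_{2\sigma}$. For instance, it contains $\zeta_0\tau_0^2$. By \eqref{eq:exact} and \eqref{eq:L3},
\[
\zeta_0\tau_0^2=u\,e\xi_1+a\,(\tau_0\xi_1+\xi_0\tau_1),
\]
so this class belongs to no basis.
\end{example}

\section{The global Hopf ring}\label{sec:global}

\subsection{Completeness of the relations}

\begin{theorem}\label{thm:global}
Relations (R1)--(R5) hold in $\cH$. Let $\cT$ be any Hopf ring over $\M$ with grouplike $[u],A,B,C$ satisfying (R1)--(R5). Then there is a unique map of Hopf rings $\cH\to\cT$ preserving $[u],A,B,C$.
\end{theorem}

No flatness or finiteness is assumed of $\cT$.

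\begin{proof}
The first statement combines Proposition \ref{prop:R123}, Corollary \ref{cor:R4} and Theorem \ref{thm:squares}. Uniqueness follows from Theorem \ref{thm:basis}. For existence, we construct the graph of the map.

\emph{Step 1: the graph.} Give the modules $\cH_V\oplus\cT_V$ the two componentwise products. Let $\cU=\{\cU_V\}$ be the smallest family of submodules which is closed under both products and contains the pairs of corresponding elements $[0]$, $[1]$, $[u]$, and the pairs of corresponding coefficients of $A,B,C$. We use the same names for these pairs.

The two counits agree on $\cU$. Also, for each $z\in\cU_V$ there is an element $\sum z'\otimes z''\in\cU_V\otimes\cU_V$ which projects to the coproduct in both components. Both facts hold for the generators, since the series are grouplike, and both are preserved by the two products. So \eqref{eq:dist} holds within $\cU$, and $I\subset\cU$ and the ring $Q\cU$ are defined as in Section \ref{sec:hopf}.

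Call a $\circ$-product of copies of $v$ and of nonconstant coefficients of $A,B,C$ a \emph{word}. The empty word is $[1]+[0]$. The coproduct of a word can be written using words and $1$. Repeated use of \eqref{eq:dist} shows that $\cU_V$ is generated under $*$ by the words of index $V$. All words lie in $I$.

\emph{Step 2: squares.} The square of every monomial lies in $N\cU$. Indeed, $(e^jm)^{*2}=m^+\circ(e^j)^{*2}$ by Lemma \ref{lem:frob}. The element $(e^j)^{*2}$ is zero for $j\le1$, and lies in $N\cU$ for $j\ge2$ by (R5). Since $N^2=0$, the fourth $*$-power of every monomial is zero.

\emph{Step 3: in a fixed index and degree, $I^{*M}=0$ for large $M$.} At most one word of index $V$ has the form $v^ke^j$, and every other word has $d\ge f\ge1$. By Step 2, a nonzero $*$-product of at least $M$ words contains $v^ke^j$ at most three times. So it has $d\ge f\ge M-3$. For large $M$, such a product could contribute to the given degree only through a coefficient with $f<0$ and $d<0$. There is no such coefficient in $\M$.

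\emph{Step 4: spanning.} The proof of Proposition \ref{prop:rewrite} uses only \eqref{eq:bar}, the identities (R1)--(R3), and the vanishing of the $\lambda_{ij}$ on the two series of (R4). These hold in $\cU$, the identities because they hold in each component. So the admissible monomials span $Q\cU$. By Step 3 they generate each $\cU_V$ under $*$.

Let $\mathcal S\subset\cU_V$ be the $\M$-span of the $*$-products of distinct admissible monomials. A product with a repeated factor lies in $N\cU_V$, by Step 2. Hence
\[
\cU_V=\mathcal S+N\cU_V=\mathcal S+N\mathcal S+N^2\cU_V=\mathcal S .
\]

By Theorem \ref{thm:basis}, the projection $\cU_V\to\cH_V$ carries this spanning family to a basis. It is therefore an isomorphism, and $\cU$ is the graph of a linear map $\cH\to\cT$. This map preserves both products, their units, and $[u],A,B,C$. It preserves $\varepsilon$ and $\psi$ by Step 1.
\end{proof}

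\subsection{Relations are needed in unbounded weight}
Weights are nonnegative and add under $\circ$. Suppose a Hopf ring had a presentation with all generators and relations in weight less than $j$. Then any morphism to another Hopf ring defined on the part of weight less than $j$, and preserving all the operations that stay in that range, would extend to all weights. We show that $\cH$ never has this property.

\begin{theorem}\label{thm:sharp}
Let $j\ge2$. There is a Hopf ring $\cT$ with grouplike $[u],A,B,C$ satisfying all of (R1)--(R5) except the $j$-th member of (R5). There is a morphism from $\cH$ to $\cT$ in weights less than $j$ which does not extend to $\cH$. Consequently $\cH$ has no presentation of bounded weight.
\end{theorem}

\begin{proof}
Let $\mathfrak m=(a,u)\subset\M$. This ideal contains $N$. Put $\cT_0=\M\{[0],[1]\}$, and
\[
\cT_{k\sigma}=\M[\eta_k]/(\mathfrak m\eta_k,\ \eta_k^{*2})\quad(1\le k<j),\qquad
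\cT_{j\sigma}=\M[\eta_j]/(\mathfrak m\eta_j,\ \eta_j^{*4}),
\]
with $\eta_k$ primitive of degree $k\sigma$. Put $\cT_V=\M$ for all other $V$. The products with $[0]$ and $[1]$ are dictated by the axioms. Set $\eta_k\circ\eta_l=\eta_{k+l}$ for $k+l\le j$, and let all other $\circ$-products between augmentation ideals of nonzero index vanish.

This is a Hopf ring. The product $\circ$ is associative, and it is a coalgebra map because the $\eta_k$ are primitive. The nontrivial cases of \eqref{eq:dist} are $\eta_k\circ(\eta_l*\eta_l)=0$ for $k+l\le j$, and $\sum z'*z''=\varepsilon(z)$. The first holds because $l<j$. The second holds because each $\cT_V$ with $V\neq0$ is primitively generated.

Take $[u]=[0]$, $A=1$, $B=1$ and $C=1+\eta_1y$. Since $\eta_ky^2=0$, the series $C$ is grouplike and $C\circ C=1$. Relation (R1) holds because $\eta_1^{*2}=0$. Both sides of (R2) and (R3), and both series in (R4), equal $1$. The $k$-th member of (R5) says that $(e^k)^{*2}=0$, where $e=\eta_1$. It fails exactly for $k=j$.

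Let $\cT'$ be the quotient of $\cT$ by $\eta_j$. It satisfies all the relations, so Theorem \ref{thm:global} gives a map $\cH\to\cT'$. In weights less than $j$ this is a morphism to $\cT$. An extension would send $e^j$ to $\eta_j$, and (R5) would force $\eta_j^{*2}=0$.
\end{proof}

\section{Related computations and questions}\label{sec:related}

\subsection{The stabilization map}
The maps $\Sigma^\infty K_V\to\Sigma^VH$ induce maps $s$ on reduced homology. They kill $*$-decomposables and take $\circ$ to the product of $H_\star H$. So $s$ is an $\M$-algebra map $Q\cH\to H_\star H$, and it is determined by its values on $v,e,\zeta_i,\tau_i,\xi_i$. The fundamental classes $e,\zeta_0,\xi_0$ go to $1$. The classes $s(\tau_i)$ and $s(\xi_{i+1})$, for $i\geq0$, are the generators of Hu and Kriz \cite{HK}, and we give them the same names.

\begin{cor}\label{cor:stable}
We have $s(v)=u+a\tau_0$ and, for $i\ge1$,
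\[
s(\zeta_i)=a^{2^i-1}\xi_i+\tau_{i-1}\sum_{k<i}a^{2^k-1}u^{2^{i-1}-2^k}s(\zeta_k).
\]
The coefficient of $t^{2^{i+1}}$ in (R3) stabilizes to $\tau_i^2=a\tau_{i+1}+(u+a\tau_0)\xi_{i+1}$.
\end{cor}

\begin{proof}
The first and last statements follow from \eqref{eq:L2} and \eqref{eq:L3}. For the middle one we show that, in $Q\cH$,
\[
e\zeta_i=a^{2^i-1}\xi_i+\tau_{i-1}\sum_{k<i}a^{2^k-1}u^{2^{i-1}-2^k}\zeta_k .
\]
By Proposition \ref{prop:rewrite}, the difference of the two sides is an $R$-linear combination of admissible monomials. By Lemma \ref{lem:local} it suffices to check that it vanishes in the polynomial ring $Q(a^{-1}\cH)$. It is homogeneous, so we may set $a=u=1$, and we may multiply by $v$. By \eqref{eq:L2} the left side becomes $e(\tau_{i-1}+\tau_i)$. The sum telescopes, and by \eqref{eq:L3} the right side becomes $(\tau_{i-1}^2+e\tau_i)+\tau_{i-1}(e+\tau_{i-1})$. These agree.
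\end{proof}

\subsection{Negative weight}\label{sec:negative}
We explain why the Hopf ring is indexed on $\Lambda$. If $q\ge0$ and $n<0$, then $K_V$ is contractible. For $q<0$ the Pontryagin ring is as follows, where $K(\F,n)$ is a point if $n<0$.

\begin{proposition}
If $V$ has dimension $n$ and weight $q<0$, then as nonunital rings
\[
\widetilde H_\star K_V\cong\big(\widetilde H_*K(\F,n)\otimes H_\star EC_2\big)\times\big(\widetilde H_*(K_V^{C_2})\otimes a^{-1}\M\big),
\]
with the zero product on the first factor. Multiplication by $a$ is surjective, so this module is not free unless it is zero.
\end{proposition}

\begin{proof}
Let $F$ be the fixed point spectrum of $\Sigma^VH$, given the trivial action. The module $H\wedge F$ is a wedge of integer suspensions of $H$. So the canonical map $F\to\Sigma^VH$ is described by elements of the groups $\M_{m-V}$, which lie in $N$ because $q<0$. The map therefore vanishes in Borel cohomology, and extends over $\widetilde EC_2\wedge F$. Applying $\Omega^\infty$ gives a map of $H$-spaces $Z\to K_V$. It is an equivalence on fixed points, and $Z$ is nonequivariantly contractible.

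It follows that $(EC_{2+}\wedge K_V)\vee Z\to K_V$ is an equivalence. The space $Z$ contributes the second factor, as a subring. Multiplication by $u^{-q}$ is an underlying equivalence $K_V\to K_n$, which identifies the first factor. Up to a shift, $H_\star EC_2=\F[a^{\pm1},u^{\pm1}]/\F[a,u^{\pm1}]$. So both factors are $a$-divisible and the first is $a$-power torsion. Hence the first factor annihilates $\widetilde H_\star K_V$.
\end{proof}

\subsection{Questions}
Theorem \ref{thm:sharp} concerns Hopf rings with no further structure. Equivariant homology also carries norms and transfers, and these produced the nonzero square in Lemma \ref{lem:norm}. Does $\cH$ have a presentation of bounded weight in a category that includes such operations?

We have not treated integral coefficients. Example \ref{ex:2sigma} shows that nonzero squares occur there too. What are generators and relations for the homology of the spaces $K(\uZ,V)$?

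\end{document}
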